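\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\dd}{\partial}
\newcommand{\lra}{\longrightarrow}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureAR}{Conjecture (Auslander--Reiten)}
\newtheorem*{theoremmain}{{\rm \ref{main}.}\;Theorem}
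\newtheorem*{corollaryglobal}{{\rm \ref{global}.}\;Corollary}
\newtheorem*{theoremgolod}{{\rm \ref{golod}.}\;Theorem}
\theoremstyle{definition}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}
\title[Gorenstein rings of codimension five]{Vanishing of Ext and Tor\\ over Gorenstein rings of codimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Much of the work on vanishing of cohomology over local rings is directed at the following problem, which goes back to \cite{AR} and \cite{ADS}.

\begin{conjectureAR}
A finitely generated module $M$ over a commutative Noetherian ring $R$ is projective whenever $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$.
\end{conjectureAR}

The Gorenstein case is of particular interest. For Artinian algebras it is the commutative form of Tachikawa's second conjecture, to which a noncommutative counterexample was recently announced \cite{OAI}. Huneke, \c Sega and Vraciu \cite{HSV} proved the Auslander--Reiten conjecture for local rings with $\fm^3=0$. It also holds for complete intersections \cite{ADS}, for normal Gorenstein rings \cite{HL,Ar}, and for graded modules over reduced graded Gorenstein rings \cite{Ly}.

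In terms of the codimension, $\codim R=\edim R-\dim R$, the best result for Gorenstein rings has been the theorem of \c Sega \cite{Se} from 2003, which covers codimension at most four; see also \cite{AINS}. Its proof rests on the classification of the Koszul homology algebras of these rings, and it shows that they satisfy Auslander's condition on the vanishing of Ext. Neither ingredient is available in codimension five. There is no such classification, and Jorgensen and \c Sega \cite{JS} found a Gorenstein ring of codimension five for which Auslander's condition fails.

We settle this case. No assumption is made on the characteristic, the Loewy length or the existence of a grading, and vanishing is only required in large degrees.

\begin{theoremmain}
Let $R$ be a Gorenstein local ring with $\codim R\le 5$ and let $M$ be a finitely generated $R$-module. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
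\item $M$ has finite projective dimension.
\item $\Ext^i_R(M,M)=0$ for all $i\gg0$.
\item $\Tor_i^R(M,M)=0$ for all $i\gg0$.
\end{enumerate}
\end{theoremmain}

In the language of \cite{AINS}, these rings are Ext-persistent and Tor-persistent. Together with a theorem of Araya \cite{Ar}, this has a consequence for rings of arbitrary codimension.

\begin{corollaryglobal}
The Auslander--Reiten conjecture holds for every Gorenstein ring $R$ such that $\codim R_\fp\le5$ for all primes $\fp$ of height at most one.
\end{corollaryglobal}

We do not settle the conjecture for all Gorenstein rings. Remark \ref{six} explains why our argument stops at codimension five.

The proof reduces to Artinian rings, and then divides according to one property of the Koszul homology algebra $H$. When $H_1^3=0$ we have no formula for Poincar\'e series, and we use inequalities instead. The Koszul complex then has a model that behaves like a Gorenstein ring with $\fm^4=0$, whatever the Loewy length of $R$. Dimension counts over this model show that a non-free module with $\Ext^{\gg0}_R(M,M)=0$ has Betti numbers of exponential growth rate greater than $2$. They also show that two such modules cannot be Tor-independent. Applying both facts to $M$ and $M^*$ gives a contradiction. When $H_1^3\ne0$ we use a structure theorem, which holds in every embedding dimension.

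\begin{theoremgolod}
Let $R$ be an Artinian Gorenstein local ring of embedding dimension $e\ge3$ that is not a complete intersection. If $H_1^{e-2}\neq0$, then $R$ is the image of a complete intersection of codimension $e-2$ under a Golod homomorphism.
\end{theoremgolod}

Our dimension counts descend from the length counts of Lescot \cite{Le}, Gasharov and Peeva \cite{GP} and \cite{HSV}, and they resemble the Golod--Shafarevich inequality. Passing to a DG model of the Koszul complex is a standard device, used for these problems in \cite{AINS}. Comparing the poles of Poincar\'e series with a common denominator is the method of \cite{Se}.

Section \ref{Betti} fixes notation and contains two elementary lemmas.

Section \ref{zero} treats the rings with $H_1^3=0$. Its main technical result is Proposition \ref{ineq}.

Section \ref{nonzero} contains the proof of Theorem \ref{golod} and treats the rings with $H_1^3\ne0$.

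In Section \ref{AR} we prove Theorem \ref{main} and its corollary.

\section{Betti numbers}\label{Betti}

Until Section \ref{AR}, $(R,\fm,k)$ is an Artinian Gorenstein local ring, and $R$-modules are finitely generated. We write $R=Q/I$, with $(Q,\fn)$ regular local of dimension $e$ and $I\subseteq\fn^2$. The algebra $H=\Tor^Q(R,k)$ is the homology of the Koszul complex $K$ on a minimal generating set of $\fm$. By \cite{AG} we have $H_e\cong k$, and the pairings $H_i\times H_{e-i}\to H_e$ are perfect.

Let $b_n(M)$ be the $n$-th Betti number of $M$, let $M_n$ be its $n$-th syzygy, and set
\[
P^R_M(t)=\sum_{n\ge0}b_n(M)t^n\qquad\text{and}\qquad \curv M=\limsup_{n\to\infty} b_n(M)^{1/n}.
\]
If $M$ is not free, then all its Betti numbers are positive and $1\le\curv M<\infty$.

\begin{chunk}\label{dual}
The functor $(-)^*=\Hom_R(-,R)$ is an exact duality. Thus $M$ is free if and only if $M^*$ is, and for $i\ge1$ and $j\ge0$ we have
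\[
\Ext^i_R(M^*,M^*)\cong\Ext^i_R(M,M)\cong\Ext^i_R(M_j,M_j),\qquad
\Tor_i^R(M,M^*)\cong\Ext^i_R(M,M)^*.
\]
\end{chunk}

The first lemma allows us to treat a Betti sequence as a geometric sequence in any linear inequality. The use of slowly varying weights is familiar from the construction of Patterson's measures.

\begin{lemma}\label{average}
Let $M$ be a non-free module and set $\rho=\curv M$. Let $c_i$, $i\in\mathbb Z$, be real numbers, almost all zero. If $\sum_ic_ib_{n+i}(M)\ge0$ for all $n\gg0$, then $\sum_ic_i\rho^i\ge0$.
\end{lemma}

\begin{proof}
Set $u_n=b_n(M)\rho^{-n}$, with $u_n=0$ for $n<0$, so that $\limsup u_n^{1/n}=1$. Fix $\varepsilon>0$. The sums $U(m)=\sum_n u_n\exp(-\varepsilon|n-m|)$ converge, and
\[
U(m)\ge u_m,\qquad \left|\frac{U(m+i)}{U(m)}-1\right|\le \exp(\varepsilon|i|)-1.
\]
We have $\sum_ic_i\rho^iu_{n+i}\ge0$ for all but finitely many $n\in\mathbb Z$. Multiplying by $\exp(-\varepsilon|n-m|)$ and summing over $n$, we find a constant $C$ such that
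\[
\sum_ic_i\rho^iU(m+i)\ge-C\exp(-\varepsilon m)\qquad\text{for }m\gg0.
\]
Divide by $U(m)$, and let $m\to\infty$ through values with $u_m\ge\exp(-\varepsilon m/2)$. This gives $\sum_ic_i\rho^i\ge-\sum_i|c_i|\rho^i(\exp(\varepsilon|i|)-1)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{count}
Let $C$ be a complex of finite dimensional vector spaces, with graded subspaces $C=C^1\supseteq C^2\supseteq C^3\supseteq C^4=0$ such that $\dd C^1\subseteq C^2$ and $\dd C^2\subseteq C^3$. Set $c^r_n=\dim(C^r/C^{r+1})_n$. If $\HH_n(C)=0$, then
\begin{enumerate}[\quad\rm(1)]
\item $c^2_n\le c^1_{n+1}+c^3_{n-1}$;
\item $c^1_n\le c^2_{n-1}+c^3_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $Z$ of cycles of degree $n$ equals $\dd C_{n+1}$, so it lies in $C^2_n$. Its image in $(C^2/C^3)_n$ is a quotient of $(C^1/C^2)_{n+1}$, hence $\dim Z\le c^1_{n+1}+c^3_n$. Since $C^2_n/Z$ embeds in $C^3_{n-1}$, we get (1). The space $C_n/Z$ maps onto $(C^1/C^2)_n$ and embeds in $C^2_{n-1}$, which gives (2).
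\end{proof}

\section{Rings with $H_1^3=0$}\label{zero}

In this section $e=5$ and $H_1^3=0$. We set
\[
a=\dim_kH_1\qquad\text{and}\qquad p=\dim_kH_2/H_1^2.
\]
The number $a$ is the minimal number of generators of $I$, so $a\ge5$. For DG algebras and their modules we refer to \cite{Av}.

Let $F\to R$ be a Tate resolution over $Q$, with finitely many variables in each degree, whose variables of degree one correspond to minimal generators of $I$. The graded-commutative DG algebra $B=k\otimes_QF$ has $B_0=k$ and $\HH(B)=H$. It satisfies $\dd B_1=0=\dd B_2$, because $\dd F_1\subseteq\fn$ and $\dd F_2\subseteq\fn F_1$. In particular, $B_1=H_1$.

\begin{lemma}\label{model}
There is a surjective quasi-isomorphism of DG algebras $B\to A$, and there are ideals $A_{\ge1}=J^1\supseteq J^2\supseteq J^3\supseteq J^4=0$, such that
\[
J^1J^r\subseteq J^{r+1}\qquad\text{and}\qquad\dd J^r\subseteq J^{r+1}.
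\]
For some $q\ge0$, the numbers $\alpha^r_m=\dim_k(J^r/J^{r+1})_m$ are given by the table below, and they vanish outside of it.
\[
\begin{array}{c|ccccc}
m&1&2&3&4&5\\ \hline
\alpha^1_m&a&p&q&0&0\\
\alpha^2_m&0&q&p&a&0\\
\alpha^3_m&0&0&0&0&1
\end{array}
\]
\end{lemma}

\begin{proof}
Let $Z$ denote the cycles of $B$. Choose a linear form $\lambda\colon B_5\to k$ that vanishes on boundaries and induces an isomorphism $H_5\cong k$. Define $\fa\subseteq B$ by $\fa_{\le2}=0$ and
\[
\fa_3=\dd B_4,\quad \fa_4=\{u\in B_4\mid\lambda(B_1u)=0\},\quad \fa_5=\ker\lambda,\quad \fa_{\ge6}=B_{\ge6}.
\]
For $i=4,5$ we have $Z_i\cap\fa_i=\dd B_{i+1}$ and $Z_i+\fa_i=B_i$; when $i=4$ this is the duality between $H_1$ and $H_4$. Hence $\fa$ is a subcomplex with zero homology. As $B_1$ and $B_2$ consist of cycles, $B_1\fa_3\subseteq\dd B_5$ and $B_2\fa_3\subseteq\dd B_6$. Also $B_1\fa_4\subseteq\fa_5$, so $\fa$ is an ideal. Set $A=B/\fa$.

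The differential of $A$ is zero except on $A_3$. Thus $A_4=H_4$, $A_5=H_5$, and $H_3$ is the space of cycles in $A_3$. The hypothesis gives $A_1^3=0$. Pairing with $A_1$, we then get $A_1^2A_2=0$. Put
\[
N_2=A_1^2+\dd A_3,\qquad N_3=\{z\in H_3\mid A_1z=0\},
\]
and let $J^2=N_2\oplus N_3\oplus A_4\oplus A_5$ and $J^3=A_5$. We have $A_1A_2\subseteq N_3$, and the Leibniz rule gives $A_1\dd A_3=0=A_2\dd A_3$. Therefore $A_1N_2=A_2N_2=A_1N_3=0$, and the stated inclusions follow.

Set $q=\dim N_2$. We have $A_2/N_2=H_2/H_1^2$, which has dimension $p$. By duality, $N_3$ is the orthogonal of $H_1^2$ under the pairing $H_2\times H_3\to H_5$, so $\dim N_3=p$. Finally, $\dim H_2=\dim H_3$ gives $\dim A_3=\dim A_2=p+q$.
\end{proof}

\begin{chunk}\label{modules}
For an $R$-module $M$, choose a minimal semifree resolution $\widetilde G\to M$ over $F$. Then $R\otimes_F\widetilde G$ is a minimal free resolution of $M$ over $R$. The DG $A$-module $G=G(M)=A\otimes_F\widetilde G$ is semifree, with underlying module $A\otimes_kV$, where
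\[
\dim V_n=b_n(M)\qquad\text{and}\qquad \dd G\subseteq J^1G.
\]
Let $K^Q$ be the Koszul resolution of $k$ over $Q$. There are quasi-isomorphisms of DG $F$-modules
\[
G\longleftarrow k\otimes_Q\widetilde G\longleftarrow K^Q\otimes_Q\widetilde G\lra K\otimes_RM.
\]
In particular, $\HH(G)=\Tor^Q(M,k)$ vanishes in degrees above $5$ and has Euler characteristic zero.

For a second module $N$, it follows that $\Hom_A(G(N),G(M))$ computes $\Ext_R(N,K\otimes_RM)$, and that $G(N)\otimes_AG(M)$ computes $\Tor^R(N,K\otimes_RM)$. The first complex therefore has bounded homology if $\Ext^{\gg0}_R(N,M)=0$, and the second does if $\Tor_{\gg0}^R(N,M)=0$. Both conditions hold when $M=R$, in which case $G(M)=A$.
\end{chunk}

\begin{chunk}\label{Y}
Keep this notation, write $b_n=b_n(M)$, and fix $j\ge6$. Let $G'$ be the DG submodule $A\otimes_kV_{<j}$ of $G$. Define a finite dimensional DG submodule of $G'$ by
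\[
Y=\dd G_j\oplus G'_{\ge j}.
\]
It will play the role of the $j$-th syzygy of $M$. The quotient $G'/Y=G/(\dd G_j\oplus G_{\ge j})$ is quasi-isomorphic to $G$, and $G'$ has a finite filtration by shifts of $A$. Hence $Y$ has Euler characteristic zero, and the two boundedness statements in \ref{modules} hold with $Y$ in place of $G(M)$.

We have $Y\subseteq J^1G$. The submodules $Y^r=Y\cap J^rG$ satisfy
\[
Y^1=Y,\qquad Y^4=0,\qquad J^1Y^r\subseteq Y^{r+1},\qquad\dd Y^r\subseteq Y^{r+1}.
\]
Set $y^r_s=\dim(Y^r/Y^{r+1})_{j+s}$ for $s\ge-1$. Then
\begin{gather}
y^r_s=\sum_{m>s}\alpha^r_m\,b_{j+s-m}\qquad\text{for }s\ge0,\label{y1}\\
y^1_{-1}+y^2_{-1}+y^3_{-1}=\sum_{s\ge0}(-1)^s(y^1_s+y^2_s+y^3_s),\label{y2}\\
y^1_{-1}\le b_j\qquad\text{and}\qquad y^3_{-1}\le b_{j-6}.\label{y3}
\end{gather}
The first formula comes from the definition of $G'$, and the second from the Euler characteristic. For (\ref{y3}), note that $(Y^1/Y^2)_{j-1}$ is a quotient of $(G/J^1G)_j=V_j$, and that $Y^3_{j-1}\subseteq A_5\otimes_kV_{j-6}$.
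\end{chunk}

For positive real numbers $\sigma,t$ and $m\ge0$ we set
\[
E_m=E_m(\sigma,t)=\sum_{s=0}^{m-1}\big(\sigma^{s+1}+(-1)^s\big)t^{m-s}.
\]
Thus $E_0=0$, $E_1=(\sigma+1)t$, $E_2=(\sigma+1)t^2+(\sigma^2-1)t$, and so on. The number $q$, over which we have no control, cancels from the inequalities below.

\begin{proposition}\label{ineq}
Let $M$ and $N$ be non-free modules, and set $t=1/\curv M$.
\begin{enumerate}[\quad\rm(1)]
\item Assume either that $\Ext^{\gg0}_R(N,M)=0$ and $\sigma=\curv N$, or that $\Tor^R_{\gg0}(N,M)=0$ and $\sigma=1/\curv N$. Then
\[
aE_4+p(E_3-E_1)\le 1+\sigma^{-1}+E_6.
\]
\item If $\Tor^R_{\gg0}(N,M)=0$ and $\sigma=1/\curv N$, then
\[
aE_4+p(E_3-E_1)+E_5\ge0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j\ge6$ and let $Y$ be as in \ref{Y}. Let $C$ be $\Hom_A(G(N),Y)$ in the Ext case, and $G(N)\otimes_AY$ in the Tor case. It has bounded homology. The filtration of $Y$ induces a filtration of $C$, to which Lemma \ref{count} applies because $\dd G(N)\subseteq J^1G(N)$. In the two cases we have, respectively,
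\[
c^r_{-n}=\sum_sy^r_s\,b_{n+j+s}(N)\qquad\text{and}\qquad c^r_n=\sum_sy^r_s\,b_{n-j-s}(N).
\]

(1) Use Lemma \ref{count}(1) for $n\gg0$, and then Lemma \ref{average} for $N$. In both cases the result is
\[
\sum_{s\ge-1}\big(y^1_s-\sigma y^2_s+\sigma^2y^3_s\big)\sigma^s\ge0.
\]
The term with $s=-1$ equals
\[
(1+\sigma^{-1})y^1_{-1}+(1+\sigma)y^3_{-1}-(y^1_{-1}+y^2_{-1}+y^3_{-1}).
\]
From (\ref{y2}) and (\ref{y3}) we therefore obtain
\[
(1+\sigma^{-1})b_j+(1+\sigma)b_{j-6}+\sum_{r=1}^3\sum_{s\ge0}\big((-\sigma)^{r-1}\sigma^s-(-1)^s\big)y^r_s\ge0.
\]
By (\ref{y1}) this is a linear inequality in $b_j,\dots,b_{j-6}$. Its coefficients do not depend on $j$, and it holds for all $j\ge6$. Lemma \ref{average}, now applied to $M$, lets us replace $b_{j-l}$ by $t^l$.

After this substitution the coefficient of $\alpha^1_m$ is $E_{m-1}$ and that of $\alpha^2_m$ is $-E_m$. The terms with $r=3$, together with $(1+\sigma)t^6$, add up to $E_6$. Thus
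\[
1+\sigma^{-1}+(pE_1+qE_2)-(qE_2+pE_3+aE_4)+E_6\ge0.
\]

(2) In the same way, Lemma \ref{count}(2) gives
\[
\sum_{s\ge-1}\big(y^1_s-\sigma y^2_s-\sigma y^3_s\big)\sigma^s\le0.
\]
The term with $s=-1$ is at least $-(y^1_{-1}+y^2_{-1}+y^3_{-1})$. Use (\ref{y2}) and (\ref{y1}), and again replace $b_{j-l}$ by $t^l$. The coefficient of $\alpha^1_m$ becomes $E_{m-1}$, while those of $\alpha^2_m$ and $\alpha^3_m$ become $-E_m$. Hence
\[
(pE_1+qE_2)-(qE_2+pE_3+aE_4)-E_5\le0.\qedhere
\]
\end{proof}

\begin{lemma}\label{fast}
If $M$ is not free and $\Ext^{\gg0}_R(M,M)=0$, then $\curv M>2$.
\end{lemma}

\begin{proof}
Set $\rho=\curv M$ and apply Proposition \ref{ineq}(1) with $N=M$, so that $\sigma=\rho=1/t$. Expanding gives
\[
E_3-E_1=\rho^2+t^3,\qquad E_4=\rho^3+\rho+t^2+t^4,\qquad 1+t+E_6=(\rho^2+t^2)E_4.
\]
It follows that $\rho^2+\rho^{-2}\ge a\ge5$. Since $\rho\ge1$, this forces $\rho>2$.
\end{proof}

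\begin{lemma}\label{slow}
If $M$ and $N$ are not free and $\Tor^R_{\gg0}(M,N)=0$, then $\curv M<2$ or $\curv N<2$.
\end{lemma}

\begin{proof}
Otherwise Proposition \ref{ineq}(2) holds with $\sigma,t\le\frac12$. In that range,
\begin{align*}
E_4/t&=\sigma^4+\sigma^3t+\sigma^2t^2+\sigma t^3-(1-t+t^2-t^3)\le\tfrac14-\tfrac58=-\tfrac38,\\
(E_3-E_1)/t&=\sigma(\sigma^2+\sigma t+t^2-1)-t(1-t)<0,\\
E_5/t&=\sigma^5+\sigma^4t+\dots+\sigma t^4+(1-t+t^2-t^3+t^4)\le\tfrac5{32}+1.
\end{align*}
We get $\frac38a\le\frac{37}{32}$, which contradicts $a\ge5$.
\end{proof}

\begin{theorem}\label{case1}
Assume that $e=5$ and $H_1^3=0$. If $\Ext^{\gg0}_R(M,M)=0$ or $\Tor^R_{\gg0}(M,M)=0$, then $M$ is free.
\end{theorem}

\begin{proof}
Suppose that $M$ is not free. If $\Ext^{\gg0}_R(M,M)=0$, then \ref{dual} and Lemma \ref{fast} give $\curv M>2$ and $\curv M^*>2$. As $\Tor^R_{\gg0}(M,M^*)=0$, this contradicts Lemma \ref{slow}.

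Now let $\Tor^R_{\gg0}(M,M)=0$, and set $t=1/\curv M$. By Lemma \ref{slow} we have $\frac12<t\le1$.

First suppose $t\le\frac34$. For $G=G(M)$, apply Lemma \ref{count}(1) to the filtration $G\supseteq J^1G\supseteq J^2G\supseteq0$. For $n\ge6$ it gives
\[
ab_{n-1}+pb_{n-2}+qb_{n-3}\le b_{n+1}+qb_{n-3}+pb_{n-4}+ab_{n-5}+b_{n-6}.
\]
Lemma \ref{average} yields $a(t^2-t^6)+p(t^3-t^5)\le1+t^7$. The function $t^2-t^6$ increases on $[\frac12,\frac34]$, so the left side is at least $\frac{75}{64}>1.17$. The right side is less than $1.14$, a contradiction.

Next suppose $t\ge\frac34$, and use Proposition \ref{ineq}(1) with $\sigma=t$. Put $w=t(1-t)(1+t^2)$, so that $0\le w\le\frac38$. Then
\[
E_4=4t^5-w>0,\qquad E_3-E_1=t^2(3t-2)(t+1)>0,
\]
and $E_6=6t^7+t^6-t^5-w$. Since $a\ge5$, we obtain
\[
21t^5-t^6-6t^7\le1+t^{-1}+4w\le\tfrac{23}{6}.
\]
The left side increases on $[\frac34,1]$ and exceeds $4$ at $t=\frac34$. This is again a contradiction.
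\end{proof}

\section{Rings with $H_1^3\ne0$}\label{nonzero}

We first recall what we need about Golod homomorphisms.

\begin{chunk}\label{criterion}
Let $S\to R$ be a surjective local homomorphism, and let $T$ be the minimal Tate resolution of $k$ over $S$. A \emph{trivial Massey operation} on a DG algebra assigns an element $\mu(h_1,\dots,h_n)$ to each finite sequence in a homogeneous $k$-basis of its homology in positive degrees. It is required that $\mu(h)$ be a cycle representing $h$, and that
\[
\dd\mu(h_1,\dots,h_n)=\sum_{i=1}^{n-1}\overline{\mu(h_1,\dots,h_i)}\,\mu(h_{i+1},\dots,h_n),\qquad \overline u=(-1)^{|u|+1}u.
\]
By Gulliksen \cite{Gu} and Levin \cite{Lev}, if $T\otimes_SR$ has such an operation with values in $\fm(T\otimes_SR)$, then $S\to R$ is \emph{Golod}; that is,
\[
P^R_k(t)=\frac{P^S_k(t)}{1-t\big(P^S_R(t)-1\big)}.
\]
\end{chunk}

\begin{chunk}\label{levin}
Suppose that $S\to R$ is Golod and that $S$ is a complete intersection of embedding dimension $e$. By a theorem of Levin \cite[5.18]{AKM}, the series $d(t)=(1+t)^e/P^R_k(t)$ is a polynomial, and so is $d(t)P^R_M(t)$ for every $R$-module $M$.
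\end{chunk}

The next proof starts from Serre's construction of a module of rank two from a Gorenstein quotient of codimension two.

\begin{theorem}\label{golod}
Assume that $e\ge3$, that $R$ is not a complete intersection, and that $H_1^{e-2}\ne0$. There is a regular sequence $f_1,\dots,f_{e-2}$ in $I$ such that $S=Q/(f_1,\dots,f_{e-2})\to R$ is Golod.
\end{theorem}

\begin{proof}
Choose $f_1,\dots,f_{e-2}\in I$ whose classes in $H_1=I/\fn I$ have nonzero product. By prime avoidance we may add elements of the $\fn$-primary ideal $\fn I$ to make the sequence regular. The ring $S$ is Gorenstein of dimension two, and $\Ext^1_S(IS,S)\cong\Ext^2_S(R,S)\cong R$. A generator of this module gives an exact sequence
\begin{equation}\label{serre}
0\lra S\xrightarrow{\ 1\mapsto s\ }L\xrightarrow{\ \varphi\ }S\lra R\lra0
\end{equation}
with $\Ext^i_S(L,S)=0$ for $i>0$. Thus $L$ is maximal Cohen--Macaulay.

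Define an alternating bilinear form $L\times L\to S$ by
\[
\varphi(u)v-\varphi(v)u=\langle u,v\rangle s.
\]
Note that $\varphi=\langle-,s\rangle$. On the punctured spectrum of $S$, the module $L$ is free of rank two and the form is perfect. Since $L$ and $\Hom_S(L,S)$ have depth two, the map $v\mapsto\langle-,v\rangle$ is an isomorphism between them. We also have
\begin{equation}\label{cramer}
\langle u,v\rangle u'-\langle u',v\rangle u=\langle u,u'\rangle v\qquad\text{for }u,u',v\in L,
\end{equation}
because this holds on the punctured spectrum. If some $\langle u,u'\rangle$ were a unit, then $u$ and $u'$ would generate $L$, and $R$ would be a complete intersection. Hence $\langle L,L\rangle\subseteq\fn S$.

We claim that $s\in\fn L$. The space $\Tor^Q_{e-2}(S,k)$ is one-dimensional, and it injects into $H_{e-2}$ by the choice of the $f_i$. As the composite $L\to S\to R$ is zero, $\Tor^Q_{e-2}(\varphi,k)=0$. A nonzero maximal Cohen--Macaulay $S$-module $X$ has $\pd_QX=e-2$, so there are natural isomorphisms
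\[
\Hom_k\big(\Tor^Q_{e-2}(X,k),k\big)\cong\Ext^{e-2}_Q(X,Q)\otimes_Qk\cong\Hom_S(X,S)\otimes_Sk.
\]
It follows that $\varphi\in\fn\Hom_S(L,S)$, which proves the claim. Write $s=\sum_ix_iv_i$, with $x_i\in\fn S$ and $v_i\in L$.

Let $\Lambda=S\oplus L\oplus Sw$ be the graded-commutative algebra with $L$ in degree one, $w$ in degree two, and $uv=\langle u,v\rangle w$ for $u,v\in L$. For $v\in L$, the formulas
\[
\iota_v(u)=\langle u,v\rangle\qquad\text{and}\qquad\iota_v(w)=v
\]
define an $S$-linear derivation of degree $-1$, by (\ref{cramer}). We have $\iota_v^2=0$ for all $v$, so these derivations anticommute. By (\ref{serre}), the map $(\Lambda,\iota_s)\to R$ is a quasi-isomorphism of DG algebras.

Let $T$ be as in \ref{criterion}. Extend the differential $\dd$ of $T$ and the maps $\iota_v$ to derivations of $T\otimes_S\Lambda$. Choose $\tau_i\in T_1$ with $\dd\tau_i=x_i$, and set $\theta_i=\tau_i\iota_{v_i}$. This is a derivation of degree zero, and $1+\theta_i$ is an algebra automorphism because $\tau_i^2=0$. The relations
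\[
\dd\theta_i-\theta_i\dd=x_i\iota_{v_i},\qquad \iota_v\theta_i=\theta_i\iota_v,\qquad \theta_i\iota_{v_i}=0
\]
give $(\dd+\iota_v)(1+\theta_i)=(1+\theta_i)(\dd+\iota_{v+x_iv_i})$. Composing the inverses $1-\theta_i$, we obtain a quasi-isomorphism of DG algebras
\[
\psi\colon(T\otimes_S\Lambda,\dd)\xrightarrow{\ \cong\ }(T\otimes_S\Lambda,\dd+\iota_s)\lra T\otimes_SR.
\]

The homology of $(T\otimes_S\Lambda,\dd)$ in positive degrees is that of the DG ideal $D=T\otimes_S(L\oplus Sw)$. This ideal satisfies $D^2\subseteq\fn Tw$ and $D\cdot Tw=0$. Choose cycles $\mu(h)\in D$ representing a basis of $\HH(D)$. Every cycle in $\fn Tw$ is a boundary in $Tw$, so we can choose the elements $\mu(h_1,h_2)$ in $Tw$. Setting $\mu=0$ on longer sequences gives a trivial Massey operation with values in $D$.

Finally, $\langle L,L\rangle\subseteq\fn S$ shows that each $\theta_i$ preserves $\fn T\oplus D$. Thus $\psi(D)\subseteq\fm(T\otimes_SR)$, and \ref{criterion} applies to $\psi\mu$.
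\end{proof}

\begin{chunk}\label{known}
We use the following part of the main theorem of \cite{AINS}, which extends results of \cite{Se}. Let $R'$ be the quotient, by a possibly empty regular sequence, of a Gorenstein local ring of codimension at most four. If a finitely generated $R'$-module $M$ satisfies $\Ext^{\gg0}_{R'}(M,M)=0$ or $\Tor_{\gg0}^{R'}(M,M)=0$, then $\pd_{R'}M<\infty$.
\end{chunk}

\begin{lemma}\label{poles}
Assume that $e=5$, $H_1^3\ne0$ and $k$ is infinite, and that $R$ is not of the form described in \ref{known}. If $M$ and $N$ are not free and $\Tor^R_{\gg0}(M,N)=0$, then exactly one of them has bounded Betti numbers.
\end{lemma}

\begin{proof}
The ring $R$ is not a complete intersection, so Theorem \ref{golod} gives a Golod homomorphism $S\to R$ with $\codim S=3$. The series $P^S_R(t)$ is rational and converges for $|t|<1$. Let $c$ be the order of its pole at $1$, that is, the complexity of $R$ over $S$.

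We show that $c\ge2$. By \cite[9.3.1]{Av}, there is a regular sequence $\boldsymbol g$ of length $3-c$ in $\ker(Q\to S)$ such that $R$ has finite projective dimension over $S'=Q/(\boldsymbol g)$. So $IS'$ is a perfect Gorenstein ideal of grade $2+c$. If $c=0$, this makes $R$ a complete intersection. If $c=1$, then by \cite{BE} the ideal $IS'$ is generated by the submaximal Pfaffians of an alternating matrix of odd size. Lift it to an alternating matrix over $Q$, and let $I'$ be the corresponding ideal of Pfaffians. Since $I'+(\boldsymbol g)=I$, the height of $I'$ is at least three. By \cite{BE} again, $Q/I'$ is Gorenstein of dimension two. The system of parameters $\boldsymbol g$ is then regular on it, so $R$ has the form described in \ref{known}. Both cases have been excluded.

As $P^S_k(t)=(1+t)^5/(1-t^2)^3$, the common denominator in \ref{levin} is
\[
d(t)=(1-t^2)^3\Big(1-t\big(P^S_R(t)-1\big)\Big).
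\]
The second factor has negative derivative on $(0,1)$, so $d$ has at most one zero there, and it is simple. At $1$ the polynomial $d$ vanishes to order $3-c\le1$. Hence every pole in $(0,1]$ of the Poincar\'e series of an $R$-module is simple.

By Pringsheim's theorem, the radius of convergence of $P^R_M$ is a pole of $P^R_M$ in $(0,1]$, and likewise for $N$. After replacing $M$ by a syzygy we have $\Tor^R_{>0}(M,N)=0$, so $P^R_MP^R_N=P^R_{M\otimes_RN}$. The two radii must therefore be different. Thus one of them is less than $1$ and the other equals $1$.

The module with radius less than $1$ has unbounded Betti numbers. The series $P$ of the other module satisfies $|P(z)|\le P(|z|)=O(1/(1-|z|))$ for $|z|<1$. Its poles on the unit circle are therefore simple, and its coefficients are bounded.
\end{proof}

\begin{theorem}\label{case2}
Assume that $e=5$, $H_1^3\ne0$ and $k$ is infinite. If $\Ext^{\gg0}_R(M,M)=0$ or $\Tor^R_{\gg0}(M,M)=0$, then $M$ is free.
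\end{theorem}

\begin{proof}
Suppose that $M$ is not free. Then $R$ is not of the form described in \ref{known}. Lemma \ref{poles} with $N=M$ rules out $\Tor^R_{\gg0}(M,M)=0$, so $\Ext^{\gg0}_R(M,M)=0$. By \ref{dual} and Lemma \ref{poles}, exactly one of $M$ and $M^*$ has bounded Betti numbers. We may assume that it is $M$, say $b_n(M)\le\beta$ for all $n$. We take a limit of its syzygies to obtain a module that is bounded on both sides.

Fix a non-principal ultrafilter on $\mathbb N$, and write $[X_j]$ for the ultraproduct of a sequence $(X_j)_{j\in\mathbb N}$. This operation is exact. The ultrapower $R'=[R]$ is local, with finitely generated nilpotent maximal ideal $\fm R'$ and residue field $k'=[k]$. It has embedding dimension five, and its Koszul homology algebra is $H\otimes_kk'$. Thus $R'$ is Artinian and Gorenstein, and it satisfies the hypotheses of the theorem.

Let $W$ be the minimal free resolution of $M$, and set $W'_n=[W_{n+j}]$ for $n\in\mathbb Z$. Then $W'$ is an exact complex of free $R'$-modules, of ranks between $1$ and $\beta$, with $\dd W'\subseteq\fm W'$. Put $M'=\Coker(W'_1\to W'_0)=[M_j]$. The complex $W'_{\ge0}$ and the dual of $W'_{<0}$ give minimal free resolutions of $M'$ and $(M')^*$. So neither module is free, and both have bounded Betti numbers.

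Since the ranks are bounded, $\Hom_{R'}(W'_n,M')=[\Hom_R(W_{n+j},M_j)]$. For $n\ge1$ it follows from \ref{dual} that
\[
\Ext^n_{R'}(M',M')\cong[\Ext^n_R(M_j,M_j)]\cong[\Ext^n_R(M,M)],
\]
which is zero for $n\gg0$. Hence $R'$ is not of the form described in \ref{known}, and $\Tor^{R'}_{\gg0}(M',(M')^*)=0$. This contradicts Lemma \ref{poles} for $R'$.
\end{proof}

\section{The Auslander--Reiten conjecture}\label{AR}

We now drop the assumption that $R$ is Artinian.

\begin{theorem}\label{main}
Let $R$ be a Gorenstein local ring with $\codim R\le 5$ and let $M$ be a finitely generated $R$-module. The following are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $M$ has finite projective dimension.
\item $\Ext^i_R(M,M)=0$ for all $i\gg0$.
\item $\Tor_i^R(M,M)=0$ for all $i\gg0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{global}
Let $R$ be a Gorenstein ring such that $\codim R_\fp\le5$ for all primes $\fp$ of height at most one. A finitely generated $R$-module $M$ with $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$ is projective.
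\end{corollary}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Clearly (1) implies (2) and (3). For the converses, let $\fm$ be the maximal ideal. The faithfully flat extension $R\to R[X]_{\fm R[X]}$ allows us to assume that the residue field is infinite. Since $R$ has finite injective dimension, none of the three conditions changes when $M$ is replaced by a syzygy. So we may assume that $M$ is maximal Cohen--Macaulay.

If $\dim R>0$, choose a regular element $x\in\fm\setminus\fm^2$. The ring $R/xR$ is Gorenstein of the same codimension, and
\begin{align*}
\Ext^i_{R/xR}(M/xM,M/xM)&\cong\Ext^i_R(M,M/xM),\\
\Tor_i^{R/xR}(M/xM,M/xM)&\cong\Tor_i^R(M,M/xM).
\end{align*}
Thus each of (2) and (3) passes to $M/xM$. If this module is free over $R/xR$, then $M$ is free. By induction we may therefore assume that $R$ is Artinian.

If $\edim R\le4$, apply \ref{known}. If $\edim R=5$, apply Theorem \ref{case1} or Theorem \ref{case2}, according as $H_1^3$ is zero or not.
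\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{global}}]
Over a local ring, a nonzero finitely generated module of finite projective dimension $n$ has a nonzero $n$-th Ext into the ring. Theorem \ref{main} therefore shows that the Auslander--Reiten conjecture holds for $R_\fp$ whenever $\fp$ has height at most one. For a Gorenstein ring, Araya's theorem \cite{Ar} says that it then holds for $R_\fp$ for every prime $\fp$. So $M$ is locally free.
\end{proof}

\begin{remark}\label{six}
Lemma \ref{slow} has no analogue for all Gorenstein rings of codimension six. Let $R_1$ be an Artinian Gorenstein local $k$-algebra with residue field $k$ and embedding dimension three. Over $R_1\otimes_kR_1$ the modules $k\otimes_kR_1$ and $R_1\otimes_kk$ are Tor-independent. Both have the same curvature as the $R_1$-module $k$, and this becomes arbitrarily large as the number of defining equations of $R_1$ grows.
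\end{remark}

\begin{thebibliography}{99}

\bibitem{Ar} T.~Araya, \emph{The Auslander--Reiten conjecture for Gorenstein rings}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1941--1944.

\bibitem{ADS} M.~Auslander, S.~Ding, \O.~Solberg, \emph{Liftings and weak liftings of modules}, J. Algebra \textbf{156} (1993), 273--317.

\bibitem{AR} M.~Auslander, I.~Reiten, \emph{On a generalized version of the Nakayama conjecture}, Proc. Amer. Math. Soc. \textbf{52} (1975), 69--74.

\bibitem{Av} L.~L.~Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{AG} L.~L.~Avramov, E.~S.~Golod, \emph{Homology algebra of the Koszul complex of a local Gorenstein ring}, Math. Notes \textbf{9} (1971), 30--32.

\bibitem{AINS} L.~L.~Avramov, S.~B.~Iyengar, S.~Nasseh, K.~Sather-Wagstaff, \emph{Persistence of homology over commutative noetherian rings}, J. Algebra \textbf{610} (2022), 463--490.

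\bibitem{AKM} L.~L.~Avramov, A.~R.~Kustin, M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

\bibitem{BE} D.~A.~Buchsbaum, D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{GP} V.~N.~Gasharov, I.~V.~Peeva, \emph{Boundedness versus periodicity over commutative local rings}, Trans. Amer. Math. Soc. \textbf{320} (1990), 569--580.

\bibitem{Gu} T.~H.~Gulliksen, \emph{Massey operations and the Poincar\'e series of certain local rings}, J. Algebra \textbf{22} (1972), 223--232.

\bibitem{HL} C.~Huneke, G.~J.~Leuschke, \emph{On a conjecture of Auslander and Reiten}, J. Algebra \textbf{275} (2004), 781--790.

\bibitem{HSV} C.~Huneke, L.~M.~\c Sega, A.~N.~Vraciu, \emph{Vanishing of Ext and Tor over Cohen--Macaulay local rings}, arXiv:1409.1141.

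\bibitem{JS} D.~A.~Jorgensen, L.~M.~\c Sega, \emph{Nonvanishing cohomology and classes of Gorenstein rings}, Adv. Math. \textbf{188} (2004), 470--490.

\bibitem{Le} J.~Lescot, \emph{Asymptotic properties of Betti numbers of modules over certain rings}, J. Pure Appl. Algebra \textbf{38} (1985), 287--298.

\bibitem{Lev} G.~Levin, \emph{Local rings and Golod homomorphisms}, J. Algebra \textbf{37} (1975), 266--289.

\bibitem{Ly} J.~Lyle, \emph{On the totally acyclic condition and the Auslander--Reiten conjecture}, arXiv:2610.00022.

\bibitem{OAI} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Se} L.~M.~\c Sega, \emph{Vanishing of cohomology over Gorenstein rings of small codimension}, Proc. Amer. Math. Soc. \textbf{131} (2003), 2313--2323.

\end{thebibliography}
\end{document}
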